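# Deciding Equivalence of Normed Deterministic Ground Tree Rewriting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground tree rewriting extends pushdown automata with threads that run in parallel and synchronise when they return. Equivalence of deterministic pushdown automata is decidable by Sénizergues's theorem. We show that equivalence is also decidable for deterministic ground tree rewriting systems that are normed, meaning that one of finitely many final trees always remains reachable. Their languages need not be context-free, and two equivalent systems may divide their work among threads differently. The main step shows that the synchronisation of sufficiently deep threads is determined by the language alone. We also characterise, effectively, the systems of this class whose language is context-free.

## 1 Introduction

Two basic questions about a class of finitely presented infinite graphs are whether their logical theories are decidable, and whether one can decide that two of them have the same behaviour. For pushdown graphs both answers are positive. Equivalence of deterministic pushdown automata (DPDA) was settled in the real-time strict case in [OHI80] and in general by Sénizergues [Sén01]; see also [Jan10].

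Pushdown systems have two classical extensions, higher-order stacks and ground tree rewriting. Ground tree rewriting graphs have a decidable first-order theory with reachability [DT90]. Penelle [Pen15] extended this result to stack trees, which combine the two extensions. He also asked about the trace languages of these graphs, noting that no characterisation is known even for ordinary ground tree rewriting.

On the higher-order side, equivalence of deterministic systems was recently proved undecidable at order four [XS26]. On the tree side, traces were studied in [Löd03], and the systems were compared with process rewrite systems in [GL11]. The closest positive result involving parallelism is the decidability of bisimilarity for normed PA processes [HJ99]. These may be nondeterministic, but their threads return no value, so they do not cover real-time strict DPDA.

This paper treats recursion, parallelism and return values together. We prove that language equivalence, and hence bisimilarity, is decidable for normed deterministic ground tree rewriting systems. To our knowledge this was open. Neither system is assumed to generate a context-free language, and no correspondence between their threads is given. We do not settle the unnormed case, nor stack trees of order at least two.

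The proof uses Sénizergues's theorem as a black box. Like his proof, it searches in parallel for a distinguishing word and for a finite certificate of equivalence. Our use of commuting letters follows the theory of Mazurkiewicz traces.

Section 2 fixes notation. Section 3 describes how a fork is closed, and Section 4 proves that this is determined by the traces when the fork is deep. Section 5 gives the decision procedure, and Section 6 lists open questions. Three technical arguments are in the appendices.

## 2 Definitions and notations

**Trees.** Trees are finite, ordered and ranked. We write $|t|$ for the number of nodes of $t$, and $t|_x$ for its subtree at node $x$. We assume arity at most two. Larger arities are encoded by combs of fresh symbols, which does not change the runs. A *fork* is a node with two children. The *side trees* of a node $x$ are the subtrees rooted at the siblings of $x$ and of its ancestors.

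**Rewriting systems.** A *system* over a finite alphabet $\Gamma$ consists of finitely many rules $\ell\xrightarrow{a}r$, with $\ell,r$ trees and $a\in\Gamma$, an initial tree, and a finite set of final trees. A step labelled $a$ replaces one subtree $\ell$ by $r$. The *language* of the system is the set of labels of runs from the initial tree to a final tree. The system is

- *deterministic* if, for each reachable tree and each letter $a$, at most one pair of a node and an $a$-labelled rule gives a step;
- *normed* if every reachable tree can reach a final tree.

A tree is *bounded* if it can reach only finitely many trees.

We use two known results. First, the successors and the predecessors of a regular set of trees under iterated ground rewriting form effectively regular sets [Bra69, DT90]. Thus boundedness, determinism and normedness are decidable. Second, equivalence of DPDA with $\varepsilon$-moves is decidable [Sén01].

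**End letters.** We place every tree under a fresh unary root $\top$. For each final tree $f$ we add a rule $\top(f)\xrightarrow{\omega}\bot$, where $\bot$ is a fresh constant and $\omega\notin\Gamma$. For the purposes of an induction, we allow any finite set $\Omega$ of such *end letters*, and several of them at one final tree.

A *trace* of $t$ is the label of a run from $t$. It is *complete* if the run ends in $\bot$. By determinism a trace $w$ has one run, whose last tree is written $t\cdot w$. We write $t\sim t'$ if $t$ and $t'$ have the same traces. Two normed deterministic systems have the same language exactly when their initial trees are related by $\sim$, which is also bisimilarity.

**Conventions.** Fix two normed deterministic systems over $\Gamma$, with disjoint tree symbols. *Reachable* means reachable in either system. Let $c\ge1$ bound the sizes of the initial trees and of all sides of rules. A tree is *small* if its size is at most $c$. Choose $c_0$ such that, whenever a small tree reaches a small tree, it does so in at most $c_0$ steps.

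For $\Delta\subseteq\Gamma$, the projection of a word $w$ on $\Delta$ is $w_\Delta$, and $\bar\Delta=\Gamma\setminus\Delta$. A *$\Delta$-successor* of a tree is a tree it reaches by a word of $\Delta^*$.

**Lemma 1.** Let $t\sim t'$ be reachable, and let $(w_n)$ be traces. Then $|t\cdot w_n|\to\infty$ if and only if $|t'\cdot w_n|\to\infty$. In particular, for a set $U$ of traces, $t\cdot U$ is finite if and only if $t'\cdot U$ is finite.

*Proof.* The length of a shortest complete trace is finite and invariant under $\sim$. For a tree $s$ it is at least $(|s|-1)/c$, and there are finitely many trees of each size. So it tends to infinity exactly when the size does. ∎

## 3 Forks and Closing Words

### 3.1 Independent Subtrees

The *alphabet* of a subtree is the set of letters occurring in its own runs. Disjoint subtrees of a reachable tree have disjoint alphabets. Otherwise both could be rewritten until they enable the same letter, contradicting determinism. In particular, at most $|\Gamma|$ side trees of a node have a non-empty alphabet.

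Consider a complete run from $t$ and a node $p$ other than the root. The *life* of $p$ consists of the steps at or below $p$ that precede the first step strictly above $p$. It is a run from $t|_p$ to a small tree. It can be moved to the front of the complete run, and it can be replaced by any run with the same endpoints.

A complete run from $t$ is *$A$-optimal*, for $A\subseteq\Gamma$, if it has as few letters of $A$ as possible. This depends only on its label and on the traces of $t$. Replacing lives gives the following.

**Lemma 2.** In an $A$-optimal run, the life of $p$ has as few letters of $A$ as any run with the same endpoints. If $t|_p$ is small, it has at most $c_0$ of them.

Let $x$ be a fork of a reachable tree $t$. A step *closes* $x$ if it takes place at or above $x$. This requires both children of $x$ to be small. A run *keeps* $x$ if it has no such step. Put

$$W(t,x)=\{\text{traces keeping }x\},\qquad E(t,x)=\{\text{traces }wd: w\in W(t,x),\ wd\notin W(t,x)\},$$

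where $d$ is a letter. The words of $E(t,x)$ are the *closing words*. By normedness, $W(t,x)$ is the set of their proper prefixes.

Let $A$ and $B$ be the alphabets of the two children of $x$, and let $O=\Gamma\setminus(A\cup B)$. We call the child with alphabet $A$ *left* and the other *right*, whatever their actual order. While $x$ is kept, its children and its side trees evolve independently. Hence, for $w\in\Gamma^*$,

$$w\in W(t,x)\iff w_A,\ w_B,\ w_O\in W(t,x).\tag{1}$$

**Definition 3.** A fork is *wide* if both its children are unbounded.

The lowest common ancestor of two wide forks is wide. So a tree with a wide fork has a *top* wide fork, above all the others. The subtree rooted there is its *core*. The side trees of the top wide fork $x$ are bounded, so

$$t\cdot E(t,x)\text{ is finite.}\tag{2}$$

Also, a fork that is kept by a run and is wide afterwards was wide before.

**Example 4.** Take initial tree $q$, final tree $q'$, and the rules

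$$q\xrightarrow{f}p(\alpha,\beta),\quad \alpha\xrightarrow{a}g(\alpha),\quad g(\alpha)\xrightarrow{a'}\alpha,\quad \beta\xrightarrow{b}g(\beta),\quad g(\beta)\xrightarrow{b'}\beta,\quad p(\alpha,\beta)\xrightarrow{j}q'.$$

This system is normed and deterministic, and the fork $p$ is wide. Its closing words are the shuffles of two Dyck words, followed by $j$. The language is not context-free.

### 3.2 Depth

A bounded thread can be simulated in the finite control of another thread. It may therefore sit in different places in two equivalent trees. We need a measure of depth that ignores such threads and depends only on the closing words.

Write $E=E(t,x)$ and $W=W(t,x)$. A set $\Delta\subseteq\Gamma$ is a *factor* of $E$ if, for every $wd\in E$, exchanging two adjacent letters of $w$, one in $\Delta$ and one outside, gives another word of $E$. A factor is *finite* if there are finitely many residuals $u^{-1}E$ with $u\in W\cap\Delta^*$. The alphabet of a bounded child or bounded side tree of $x$ is a finite factor.

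**Lemma 5.** The union of two finite factors is a finite factor.

*Proof.* The union of factors $\Delta_1,\Delta_2$ is clearly a factor. Split $u\in W\cap(\Delta_1\cup\Delta_2)^*$ into $u_1=u_{\Delta_1}$ and the remaining word $u_2\in\Delta_2^*$. The words $u$, $u_1u_2$ and $u_2u_1$ lie in $W$ and have the same residual. By placing each $u_i$ first in turn, we can replace it by any word over the same letters with the same residual. Thus $u^{-1}E$ is determined by $u_1^{-1}E$ and $u_2^{-1}E$. ∎

**Definition 6.** A letter is *essential* if it lies outside the largest finite factor of $E$. The *depth* $\mu(E)$ is the least number of essential letters in $w$, over all $wd\in E$.

## 4 Deep Forks Are Determined by Traces

The purpose of this section is to prove the following.

**Proposition 7.** There is a number $K$ with this property. If $t\sim t'$ are reachable and $t$ has a top wide fork $x$ with $\mu(E(t,x))\ge K$, then $t'$ has a top wide fork with the same closing words.

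We will not need to compute $K$. We begin with a criterion for two forks to have the same closing words, even when they partition the alphabet differently.

**Lemma 8.** Let $t\sim t'$ be reachable, with forks $x,x'$ and corresponding partitions $(A,B,O)$ and $(A',B',O')$. Suppose that

- (a) every trace with no letter of $A\cap A'$ keeps both forks;
- (b) there are traces $v_n\in(B\cap B')^*$ after which the sizes of both right children tend to infinity.

Then $E(t,x)=E(t',x')$.

*Proof.* Write $W,W'$ for the sets of traces keeping $x,x'$. By symmetry it suffices to show $W\subseteq W'$. Fix $w\in W$. Choose $n$ so large that no trace $v_nz$ with $|z|\le|w|$ closes either fork. Let $\Pi\in\{A',B',O'\}$. By (1), it suffices to prove $w_\Pi\in W'$.

We have $v_nw_A\in W$, so $v_nw_A\in W'$ by the choice of $n$. By (1), $v_nw_{A\cap\Pi}\in W'$. By the choice of $n$ again, this word is in $W$. Hence

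$$w_{A\cap\Pi}\in W.\tag{3}$$

Next, $w_{\bar A}\in W$, so $w_{\bar A}\in W'$ by (a). Thus $z=w_{\Pi\setminus A}$ lies in $W'$, and in $W$ by (a). Together with (3), this gives $w_\Pi\in W$. If $\Pi\ne A'$, then (a) gives $w_\Pi\in W'$.

If $\Pi=A'$, then $v_nz\in W'$ by (1), so $v_nz\in W$ by (a). With (3) this gives $v_nw_{A'}\in W$. By the choice of $n$ this word is in $W'$, and so is $w_{A'}$. ∎

*Proof of Proposition 7.* We first choose the constants. Consider a small tree $s$ and sets $A,B\subseteq\Gamma$ such that $s$ has infinitely many $B$-successors. Fix $B$-successors $s_n$ of $s$ with $|s_n|\to\infty$. For each small tree $\ell$, consider the least number of letters of $A$ in a run from $s_n$ to $\ell$, taken to be $\infty$ if there is no such run. After passing to a subsequence, each of these numbers is either a finite constant or tends to infinity.

There are finitely many triples $(s,A,B)$. Let $c_1$ bound all the constants so obtained, and put

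$$K_1=c_1+2|\Gamma|c_0,\qquad K=2K_1+2c_0+1.$$

Let $t,t',x$ be as in the statement, and let $E=E(t,x)$. Suppose each child of $x$ could be made small using at most $K_1$ essential letters. We could then close $x$ after at most $c_0$ further steps in each child. The letters of the side trees are not essential, so we would have $\mu(E)<K$.

Hence one child needs more than $K_1$ essential letters to become small. Call it the left child, and let $(A,B,O)$ be the partition at $x$.

*Step 1: growing both trees.* The right child is unbounded. By Lemma 1, $t'$ therefore has infinitely many $B$-successors. Let $y$ be a deepest node such that $t'|_y$ has infinitely many $B$-successors. It is not the root.

Each child of $y$ has finitely many $B$-successors, so infinitely many $B$-successors of $t'|_y$ require a step at $y$. Consider the last such step. It shows that $t'|_y$ has a small $B$-successor $s$ which itself has infinitely many.

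Take the sequence $(s_n)$ fixed for $(s,A,B)$, and let $v_n\in B^*$ lead from $t'|_y$ to $s_n$. In $t$, the word $v_n$ keeps $x$, since the left child is not small. So it acts only on the right child. By Lemma 1, the size of that child tends to infinity.

*Step 2: heavy side trees.* Call a side tree $Y$ of $y$ *heavy* if every run from $Y$ to a small tree has more than $c_0$ letters of $A$. Let $Y$ be heavy and let $x'$ be its parent. Regard $Y$ as the left child of $x'$, with alphabet $A'$. We claim that $E(t',x')=E$.

The words $v_n$ give condition (b) of Lemma 8. A trace without letters of $A\cap A'$ cannot make $Y$ small, so it keeps $x'$. Suppose that such a trace closes $x$. Then some $u\in(A\setminus A')^*$ makes the left child of $x$ small. For large $n$, the word $v_nu$ keeps both forks and leaves $Y$ unchanged.

Take an $A$-optimal run from $t'\cdot v_nu$ that begins with the life $g$ of $Y$. We may choose $g$ from a finite list independent of $n$, containing one run for each possible small endpoint. The same label is $A$-optimal from $t\cdot v_nu$. There, for large $n$, the prefix $g$ keeps $x$.

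So the letters of $A$ in $g$, of which there are more than $c_0$, all belong to the life of the small left child. This contradicts Lemma 2. Condition (a) therefore holds, and the claim follows.

*Step 3: some heavy side tree is unbounded.* Suppose not. By Step 2, the alphabet of every heavy side tree is then a finite factor of $E$.

For each side tree of $y$, choose a run to a small tree, with at most $c_0$ letters of $A$ if the side tree is not heavy. Let $f$ be the concatenation of these runs. It contains at most $|\Gamma|c_0$ essential letters of $A$. Put

$$T_n=t\cdot v_nf,\qquad T'_n=t'\cdot v_nf .$$

For large $n$, the word $v_nf$ keeps $x$. The left child of $x$ in $T_n$ is then independent of $n$, and it needs more than $c_1+|\Gamma|c_0$ steps to become small.

The number of letters of $A$ in an $A$-optimal run from $T_n$ is bounded independently of $n$. Indeed, the life of the left child can be chosen of bounded length, and closing $x$ leads into the finite set $t\cdot E$.

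Take such a run, beginning with the life $u_n\in A^*$ of the left child. The lengths $|u_n|$ are bounded, and

$$|u_n|>c_1+|\Gamma|c_0 .$$

The same label is $A$-optimal from $T'_n$. Since $|s_n|\to\infty$, for large $n$ the prefix $u_n$ has no step strictly above $y$. Each of its steps thus belongs to the life of $y$ or of a side tree of $y$.

The side trees are small, so by Lemma 2 their lives contain at most $|\Gamma|c_0$ letters of $A$ in total. The life of $y$ has the least possible number of letters of $A$ for its endpoints, and this number is bounded independently of $n$. By the choice of $(s_n)$, it is at most $c_1$ for large $n$. This contradicts the lower bound on $|u_n|$.

*Step 4: passing to the top fork.* Let $Y$ be heavy and unbounded. Its parent $x'$ is wide, and $E(t',x')=E$. Let $x''$ be the top wide fork of $t'$.

Suppose some $e\in E$ keeps $x''$. Then $x''$ is strictly above $x'$. Its child not containing $x'$ is unbounded and takes no part in the last step of $e$. Replacing the steps of $e$ in that child by arbitrary runs of the child shows that $t'\cdot E$ is infinite. This contradicts (2) and Lemma 1.

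So every word of $E$ closes $x''$. Its proper prefixes keep $x'$, and hence keep $x''$. Therefore $E(t',x'')=E$. ∎

## 5 Equivalence of Rewriting Graphs

**Theorem 9.** It is decidable whether two normed deterministic ground tree rewriting systems have the same language.

We will replace the runs through deep forks by single edges. Proposition 7 ensures that equivalent systems do this at the same moments. We first show that the remaining trees can be stored on a pushdown, and then describe a certificate that the replacement loses no information.

### 5.1 Cutting at Deep Forks

Call a reachable tree *cut* if it has a top wide fork of depth at least $K$. From a cut tree $t$, allow only the *jumps* $t\to t\cdot e$, where $e$ is a closing word of that fork. From other trees, allow the ordinary steps. A tree reached in this way from an initial tree is *relevant*.

**Lemma 10.** Relevant trees have finitely many cores.

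*Proof.* The last step of a jump removes all existing wide forks. A core present after a jump therefore lies in the right-hand side of a rule, and is small.

After an ordinary step from a tree that is not cut, the core is either small, or unchanged, or a subtree of a tree obtained from the previous core by one step keeping its root. This defines a finitely branching graph on cores, in which every core of a relevant tree is reachable from a small one.

Suppose there are infinitely many cores. König's lemma gives an infinite path of distinct cores $s_0,s_1,\dots$, where each $s_i$ is the core of a relevant tree $t_i$ that is not cut. Along this path the alphabet never grows. It shrinks whenever we pass to a proper subtree, because both children of a wide fork have non-empty alphabets. After discarding a prefix, the path is thus a run keeping the root of $s_0$.

Let $E_i$ be the set of closing words of the top wide fork of $t_i$. Some $\Delta$ is the largest finite factor of infinitely many $E_i$. We consider only those $i$, and may assume that $0$ is one of them. Let $w_i$ label the run from $s_0$ to $s_i$.

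Since $\mu(E_i)<K$, some run $u_i$ of $s_i$ keeps its root and makes both children small, using fewer than $K$ letters outside $\Delta$. The trees $t_0\cdot w_iu_i$ form a finite set. Hence $w_iu_i$ extends to a word $w_iy_id_i\in E_0$ in which $y_i$ has boundedly many letters outside $\Delta$.

Now $\Delta$ is a finite factor of $E_0$. Move the letters of $\Delta$ in $w_iy_i$ to the front. Delete any segment of $(y_i)_\Delta$ lying between two equal residuals, and repeat as long as possible. Then restore the prefix $w_i$. We obtain $w_iy'_id_i\in E_0$ with $|y'_i|$ bounded independently of $i$.

So $s_i$ can be closed in boundedly many steps, and its size is bounded. This is impossible for infinitely many distinct trees. ∎

A tree is *$b$-thin* if every fork has a child of size at most $b$.

**Lemma 11.** For some $b$, all relevant trees are $b$-thin. The side trees of their top wide forks belong to a finite set.

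*Proof.* Let $M$ bound the sizes of the cores in Lemma 10. Let $\mathcal F$ be the finite set of trees reachable from bounded trees of size at most $M+c$.

Take a fork of a relevant tree that is not wide, and follow it from its creation to the first moment when it is not wide. Either this is the moment of creation, and its subtree is small, or the fork was wide one step earlier. In the second case the step is not part of a jump, since a fork that is wide during a jump does not survive it. The fork was therefore inside the core of a relevant tree.

In both cases it has a bounded child of size at most $M+c$, and this child remains in $\mathcal F$. Wide forks lie inside the core, so thinness follows.

Finally, at a fork strictly above the top wide fork, the child containing the core is unbounded. So the other child is the one in $\mathcal F$. ∎

### 5.2 Patterns

Let a reachable tree $t$ have top wide fork $x$. Let $p$ be the ancestor of $x$ at distance $c$, or the root if there is none. The *pattern* of $t$ consists of $t|_p$ with $x$ marked, together with the set of side trees of $p$ having a non-empty alphabet. These trees are its *components*.

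A step closing $x$ takes place within $t|_p$, so the pattern determines the set $E$ of closing words. The *outcome* of $e\in E$ is the tuple of trees into which $e$ rewrites the components. There are finitely many outcomes, and for given $t$ the outcome of $e$ determines $t\cdot e$. By Lemmas 10 and 11, relevant trees have finitely many patterns.

Take two patterns, with closing words $E$ and $E'$, and a number $r$. Form a bipartite graph on their outcomes, by joining the two outcomes of every $e\in E\cap E'$ with $|e|\le r$.

**Definition 12.** The number $r$ *links* the two patterns if $E=E'$ and, for every $e\in E$, the two outcomes of $e$ are connected in this graph.

If $E=E'$, every sufficiently large $r$ links the patterns. The next two lemmas are proved in Appendices A and B.

**Lemma 13.** Suppose that Theorem 9 holds over all proper subsets of $\Gamma$, with any set of end letters. Then it is decidable whether $r$ links two given patterns.

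For a finite set $\mathcal L$ of patterns, define a graph $\mathcal G(\mathcal L,r)$ as follows. A tree whose pattern is in $\mathcal L$ is *listed*. Its edges are $t\xrightarrow{[e]}t\cdot e$, for its closing words $e$ of length at most $r$, where $[e]$ is a new letter. Other trees keep their ordinary edges.

**Lemma 14.** Let $b\ge c$ bound the sizes of the components of the patterns in $\mathcal L$. It is decidable whether all trees met from an initial tree in $\mathcal G(\mathcal L,r)$, including the intermediate trees of edges $[e]$, are $b$-thin. If they are, one can construct a DPDA for the traces of that initial tree in $\mathcal G(\mathcal L,r)$.

### 5.3 The Decision Procedure

*Proof of Theorem 9.* We use induction on $|\Gamma|$, allowing any set of end letters. If $|\Gamma|\le1$, there are no wide forks, and the argument below does not use Lemma 13.

Inequivalence is semi-decidable, by searching for a word that is a trace of exactly one initial tree. It remains to semi-decide equivalence.

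A *certificate* consists of a finite set $\mathcal L$ of patterns of reachable trees, a number $r$, and a number $b$ as in Lemma 14, such that:

1. every pattern of $\mathcal L$ has a closing word of length at most $r$;
2. any two patterns of $\mathcal L$ with the same closing words of length at most $r$ are linked by $r$;
3. the thinness condition of Lemma 14 holds for both initial trees;
4. the initial trees have the same traces in $\mathcal G(\mathcal L,r)$.

Candidates can be enumerated, and they can be checked using Lemma 13, Lemma 14 and [Sén01]. We show that a certificate exists exactly when the systems are equivalent.

*Suppose the systems are equivalent.* Let $\mathcal L$ be the finite set of patterns of relevant cut trees. Being cut depends only on the pattern, so a relevant tree is listed exactly when it is cut.

For large $r$, conditions 1 and 2 hold, since distinct sets of closing words then differ on a word of length at most $r$. Lemma 11 gives condition 3 for large $b$, since an edge $[e]$ consists of at most $r$ steps.

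By Proposition 7, if one of two equivalent relevant trees is cut, so is the other, and they have the same closing words. Thus $\sim$ is a bisimulation on the relevant trees of $\mathcal G(\mathcal L,r)$. This gives condition 4.

*Suppose a certificate is given.* Call $(t,t')$ a *joint pair* if its trees are reached from the two initial trees by the same word of $\mathcal G(\mathcal L,r)$. By condition 4, they have the same outgoing labels in that graph.

Assume that some joint pair is not equivalent. Among all joint pairs and all words that are a trace of exactly one member, choose $(t,t')$ and $w$ with $|w|$ least.

If neither tree is listed, the first letter of $w$ leads to a joint pair with a shorter distinguishing word. So one tree is listed. By conditions 1 and 2, both are listed and their patterns are linked by $r$.

Their sets $E$ and $W$ therefore agree. In particular $w\notin W$, so $w=ew'$ with $e\in E$. The shorter word $w'$ distinguishes $t\cdot e$ from $t'\cdot e$.

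To each outcome in the bipartite graph, attach the tree that it determines from $t$ or from $t'$. Every edge of this graph gives a joint pair, whose members agree on $w'$ by minimality. The two outcomes of $e$ are connected, so $t\cdot e$ and $t'\cdot e$ also agree on $w'$. This is a contradiction. Hence all joint pairs are equivalent, including the initial one. ∎

Wide forks also determine whether the language is context-free. The proof is in Appendix C.

**Theorem 15.** For a normed deterministic system with language $L$, the following conditions are equivalent, and decidable:

1. $L$ is context-free;
2. $L$ is deterministic context-free;
3. no reachable tree has a wide fork.

When they hold, a DPDA for $L$ can be computed. Consequently, equivalence between such a system and an arbitrary DPDA is decidable.

## 6 Perspectives

The main open question is whether normedness can be dropped. It enters through Lemma 1, which makes the growth of a tree visible in its traces. Without it, a large subtree may be irrelevant, and its relevance may depend on the moves of another thread. Silent rules and infinite regular sets of final trees cause the same difficulty.

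The procedure gives no complexity bound, because the size of a certificate is bounded by compactness arguments.

Finally, the proof does not extend directly to the stack trees of [Pen15]. From order two on, a newly created fork carries arbitrarily large stacks, so the set of small trees is no longer finite.

## A Comparing Patterns

We prove Lemma 13. For the first pattern, let $g(e)$ be the connected component of the outcome of $e$ in the bipartite graph if $e\in E$, and let $g(e)=0$ otherwise. For $w\in\Gamma^*$, put

$$h(w)=\big(g(wd)\big)_{d\in\Gamma\cup\Omega}.$$

Define $g'$ and $h'$ likewise for the second pattern. Then $r$ links the patterns exactly when $h=h'$.

Let $A$ and $A'$ be the alphabets of the left children of the two marked forks. These forks are wide, so $A,\bar A,A',\bar A'$ are proper subsets of $\Gamma$.

For $u\in A^*$, let $\lambda_A(u)$ be the tree that the left child reaches by $u$, if this tree exists and is small. For $u\in\bar A^*$, let $\lambda_{\bar A}(u)$ be the tuple reached by the right child and the side trees of the fork in the pattern, if it exists and the right child is small. In all other cases the value is $*$.

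Both functions have finite range, and $h(w)$ is determined by $\lambda_A(w_A)$ and $\lambda_{\bar A}(w_{\bar A})$. Define $\lambda'_{A'}$ and $\lambda'_{\bar A'}$ similarly. Choose $m_1$ such that every value of these four functions is attained by a word of length at most $m_1$.

A *cell* is a set $Z=\Pi\cap\Pi'$ with $\Pi\in\{A,\bar A\}$ and $\Pi'\in\{A',\bar A'\}$. For $u\in Z^*$, put

$$\sigma(u)=\big(\lambda'_{\Pi'}(us)\big)_{s\in\Pi'^*,\ |s|\le m_1},\qquad \sigma'(u)=\big(\lambda_{\Pi}(us)\big)_{s\in\Pi^*,\ |s|\le m_1}.$$

Choose $m_2\ge m_1$ such that, on each cell, every value of $\sigma$ and every value of $\sigma'$ is attained by a word of length at most $m_2$. Put $m=3m_2$.

These numbers are computable. Each function depends on the trees reached in just one system, and it is constant outside a computable finite set of such trees. Its range is therefore computable by effective regularity, and witnesses can then be found by enumeration.

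**Claim.** Suppose $h(us)=h'(us)$ for every $s\in\Gamma^*$ with $|s|\le m$ and every word $u$ over one of $A,\bar A,A',\bar A'$. Then $h=h'$.

*Proof.* Given $w$, choose $s\in\bar A^*$ with $|s|\le m_1$ and $\lambda_{\bar A}(s)=\lambda_{\bar A}(w_{\bar A})$. Then

$$h(w)=h(w_As)=h'(w_As).$$

The last value depends on $w_A$ only through $\sigma(w_{A\cap A'})$ and $\sigma(w_{A\cap\bar A'})$. The same argument applies to $w_{\bar A}$. Thus $h(w)$ depends only on the four values $\sigma(w_Z)$. Symmetrically, $h'(w)$ depends only on the four values $\sigma'(w_Z)$.

Replace one projection $u=w_Z$ by a word $\hat u\in Z^*$ with $|\hat u|\le m_2$ and $\sigma(\hat u)=\sigma(u)$. This preserves $h$. To see that it also preserves $h'$, replace the other three projections by words of length at most $m_2$ with the same values of $\sigma'$, and let $s$ be their concatenation. Then

$$h'(us)=h(us)=h(\hat us)=h'(\hat us).$$

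After four such replacements, every cell projection has length at most $m_2$, and neither function has changed. The hypothesis then gives $h(w)=h'(w)$. ∎

It remains to test the hypothesis of the claim. For each of the four alphabets $\Delta$ and each of the two patterns, build the following system over $\Delta$.

- Its initial tree holds, under fresh symbols, the two children of the fork and its side trees in the pattern.
- Its ordinary rules are the original rules labelled in $\Delta$.
- Its end letters are the triples $(s,d,\kappa)$, where $s\in\Gamma^*$, $|s|\le m$, $d\in\Gamma\cup\Omega$, and $\kappa$ is a connected component.
- The tree reached by $u$ enables $(s,d,\kappa)$ when $g(usd)=\kappa$. For the second pattern, use $g'$.

If an end letter is enabled, both children have size at most $c(m+1)$. The side trees are bounded, so there are finitely many end rules, and they can be computed. The system is deterministic.

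When $\Delta$ is one of the pattern's own two alphabets, this system is normed. Indeed, any trace over $\Delta$ that keeps the fork extends to a closing word. Before its last letter, the steps labelled in $\bar\Delta$ can be placed last and replaced by at most $m_1$ steps.

If $h=h'$, then for each $\Delta$ the two systems have the same traces, so both are normed. We therefore check that all eight systems are normed, and answer no if one is not. We then decide the four equivalences by the induction hypothesis. If one fails, then $h\ne h'$. If all hold, the claim gives $h=h'$. ∎

## B Storing Thin Trees on a Pushdown

We prove Lemma 14. In a $b$-thin tree, the nodes whose subtree has size greater than $b$ form a path from the root. The *window* is the subtree at the lowest of these nodes, or the whole tree if there is none. It has size at most $2b+1$, and its side trees have size at most $b$. Since $b\ge c$, every step takes place in the window or in one of these side trees.

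The automaton keeps the window in its control state. It has one stack cell for each strict ancestor of the window, with the lowest ancestor on top. A cell records the label of its node, the direction towards the window, and a table containing

- the side tree attached at this node, if there is one;
- the side trees attached higher up that allowed a step when the cell was pushed, each with a pointer to its entry in the preceding cell.

A table has at most $|\Gamma|+1$ entries, so the stack alphabet is finite.

A side tree that allows no step stays unchanged while it remains a side tree. Hence the top table contains every side tree that can move, and a step in a side tree updates that table. When a cell is popped, its inherited entries are written back along the pointers. Thus the most recent cell mentioning a side tree always holds its current value.

After each step, the automaton enters a failure state if the tree is no longer $b$-thin. Otherwise it pushes or pops cells by $\varepsilon$-moves until the window is correct again. An edge $[e]$ is simulated by its at most $r$ steps.

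The automaton must also recognise listed trees. A side tree with empty alphabet is small, by normedness. So, in a listed tree, the subtree at the root $p$ of the pattern and all side trees of $p$ have size at most $b$. It follows that $p$ lies in the window. Whether a tree is listed can therefore be computed from the window, the top table, and whether the stack is empty.

The thinness condition holds exactly when the failure state is unreachable, which is decidable. In that case the automaton accepts the required traces. ∎

## C Context-Free Languages

We prove Theorem 15. A wide fork was already wide when it was created, and its subtree was then small. So condition 3 says that no reachable tree contains one of finitely many computable subtrees. This is decidable.

If condition 3 holds, all reachable trees are relevant. Lemmas 11 and 14, with $\mathcal L=\emptyset$, give a DPDA for the traces, and a suitable $b$ is found by search. Taking the right quotient by the end letter gives a DPDA for $L$. Thus 3 implies 2, which implies 1.

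Suppose now that a word $w_0$ leads to a tree with a top wide fork, whose children have alphabets $A$ and $B$.

Every unbounded tree can reach a tree having a small unbounded proper subtree. To see this, consider the last step at the root, if any, to reach a tree with an unbounded child. Then apply the deepest-node argument of Step 1 of Proposition 7 inside that child. By iterating, some small tree is repeated strictly below itself.

We obtain words $a_0,a\in A^*$ such that the left child has size at least $n$ after $a_0a^n$, for every $n$. Likewise we obtain $b_0,b\in B^*$ for the right child.

By (2), there is a finite set $Z$ of words such that every closing word $wd$ extends to a complete trace $wz$ with $z\in Z$. Let $L'$ consist of the words $1^n2^m3^{|u|}4^{|v|}$ such that

$$w_0\,a_0a^n\,b_0b^m\,u\,v\,z$$

is a complete trace, with $u\in A^*$, $v\in\bar A^*$ and $z\in Z$. This language is a rational transduction of $L$.

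For each $n$, it contains a word with $m=n$. Both children must become small before the fork is closed. Hence there is a constant $C$ such that every $1^n2^m3^i4^j\in L'$ satisfies

$$n\le C(i+1),\qquad m\le C(j+1).$$

Suppose $L'$ is context-free. Take a derivation of one of its words with $n=m$ large, and apply Ogden's pumping argument with the letters $1$ marked. Each pumped factor is a power of one letter. By the first inequality, the two factors consist of $1$'s and of $3$'s respectively.

The subderivation between them therefore produces all the $2$'s and no $4$. Marking the $2$'s gives, inside this subderivation, a pump that adds $2$'s and no $4$. This contradicts the second inequality. Hence $L'$ is not context-free, and neither is $L$.

Finally, to compare the system with a DPDA, test condition 3. If it fails, the languages differ. If it holds, construct a DPDA for $L$ and apply [Sén01]. ∎
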